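\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\dboxsup{\overline{\dim}_{\rm B}}
\def\dimh{\dim_{\mathcal H}}
\def\dimp{\dim_{\mathcal P}}
\def\binf{\underline\beta}
\def\bsup{\overline\beta}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\numberwithin{equation}{section}

\title{Prescribing the divergence of Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the functions which occur as the pointwise rate of divergence of the Fourier series of an $L^p$-function. In particular, the partial sums can grow like $n^{\beta+o(1)}$ at every point of a given set if and only if its packing dimension is at most $1-\beta p$. We also construct a nonnegative multifractal function, which answers a question of Bayart and Heurteaux, and we show that our characterization fails for real-valued functions.
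\end{abstract}

\maketitle

\section{Introduction}

This paper originates in two theorems on the speed at which a Fourier series may diverge. Let $\TT=\RR/\ZZ$, let $1\le p<+\infty$ and let $S_nf$ be the $n$-th partial sum of the Fourier series of $f\in L^p(\TT)$. We set
$$\binf_f(x)=\liminf_{n\to+\infty}\frac{\log|S_nf(x)|}{\log n},\qquad \bsup_f(x)=\limsup_{n\to+\infty}\frac{\log|S_nf(x)|}{\log n}$$
(these indices are denoted by $\beta^+_{\rm FS}$ and $\beta^-_{\rm FS}$ in \cite{BH3}), and
$$E(\beta,f)=\big\{x\in\TT;\ \binf_f(x)=\bsup_f(x)=\beta\big\}.$$
By H\"older's inequality, both indices are at most $1/p$.

\smallskip
\noindent{$\blacktriangleright$ \bf Divergence along a subsequence.} The index $\bsup_f$ is governed by the Hausdorff dimension, as was shown by Aubry \cite{Aub}.

\begin{thma}
Let $p>1$ and $\beta\in(0,1/p]$. Every $f\in L^p(\TT)$ satisfies $\dimh\{\bsup_f\ge\beta\}\le1-\beta p$. If $E\subset\TT$ and $\dimh(E)<1-\beta p$, then some $f\in L^p(\TT)$ satisfies $\bsup_f\ge\beta$ on $E$.
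\end{thma}

The generic behavior of $\bsup_f$ and the case $p=1$ were settled in \cite{BH1,BH2}.

\smallskip
\noindent{$\blacktriangleright$ \bf Divergence along the whole sequence.} For $\binf_f$, the packing dimension takes over. Bayart and Heurteaux proved the following result \cite[Theorem 1.1]{BH3}.

\begin{thmb}
Let $p\ge1$.
\begin{itemize}
\item[(i)] If $f\in L^p(\TT)$ and $\beta\in[0,1/p]$, then $\dimp\{\binf_f\ge\beta\}\le1-\beta p$.
\item[(ii)] Some $f\in L^p(\TT)$ satisfies $\dimh\big(E(\beta,f)\big)=\dimp\big(E(\beta,f)\big)=1-\beta p$ for every $\beta\in[0,1/p]$.
\end{itemize}
\end{thmb}

Their construction has two limitations, both caused by the oscillation of the Dirichlet kernel. It produces divergence only on subsets of one special Cantor set, whereas Theorem A deals with arbitrary sets. It also needs complex values, and they ask in \cite[Section 4]{BH3} whether a real-valued function can satisfy (ii). The later extension to wavelet series \cite{Bay} relies on a special Cantor set as well.

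\smallskip
\noindent$\blacktriangleright$ Our first aim is to show that, apart from an obvious topological condition, the inequality of Theorem B (i) is the only constraint on the divergence index. The index can be prescribed at every point of the circle.

\begin{theorem}\label{thm:main}
Let $p\ge1$ and $h:\TT\to[0,1/p]$. Consider the condition
\begin{equation}\label{eq:dim}
\dimp\{h>\beta\}\le1-\beta p\qquad\text{for all }\beta\in[0,1/p).
\end{equation}
\begin{itemize}
\item[(i)] There exists $f\in L^p(\TT)$ with $\max(\binf_f,0)=h$ everywhere if and only if \eqref{eq:dim} holds and all the sets $\{h>\beta\}$ are $F_\sigma$ sets.
\item[(ii)] There exists $f\in L^p(\TT)$ such that
$$\lim_{n\to+\infty}\frac{\log|S_nf(x)|}{\log n}=h(x)\qquad\text{for all }x\in\TT$$
if and only if \eqref{eq:dim} holds and $h$ is of the first Baire class.
\end{itemize}
\end{theorem}

This may be compared with the description of the possible pointwise H\"older exponents of continuous functions \cite{DLM,Jaf}, in which no dimension is involved. We also obtain the counterpart of Theorem A, including the critical dimension.

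\begin{corollary}\label{cor:sets}
Let $p\ge1$, $\beta\in(0,1/p]$ and let $E$ be any subset of $\TT$. The following are equivalent:
\begin{itemize}
\item[(i)] $\dimp(E)\le1-\beta p$;
\item[(ii)] there exists $f\in L^p(\TT)$ with $\binf_f\ge\beta$ on $E$;
\item[(iii)] there exists $f\in L^p(\TT)$ with $E\subset E(\beta,f)$.
\end{itemize}
\end{corollary}

Both statements come from a quantitative result. Let $\|x\|$ be the distance from $x$ to $\ZZ$ and let $\kappa_n(x)=\min(n,1/\|x\|)$, $n\ge2$. Taking absolute values in the Dirichlet integral gives $|S_ng|\le3\,\kappa_n*|g|$. It turns out that a majorant of this kind can be attained, up to a power of $\log n$, at all points and for all $n$ simultaneously.

\begin{theorem}\label{thm:modulus}
Let $p\ge1$ and let $A\ge0$ be an integer. Let $(g_n)_{n\ge2}$ be a bounded sequence of nonnegative, nonzero elements of $L^p(\TT)$ such that
$$g_n\le g_{n'}\le(n'/n)^Ag_n\qquad\text{whenever }n\le n'.$$
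Then there exists $f\in L^p(\TT)$ such that, for all $x\in\TT$ and all $n\ge2$,
$$\frac{c}{(\log n)^{B}}\,(\kappa_n*g_n)(x)\le|S_nf(x)|\le C\,(\kappa_n*g_n)(x),$$
where the positive constants $B,c,C$ depend only on $A$.
\end{theorem}

Our second aim is to study real-valued functions. The question of Bayart and Heurteaux has a positive answer.

\begin{theorem}\label{thm:positive}
Let $p\ge1$. There exists a nonnegative function $f\in L^p(\TT)$ such that $\dimh\big(E(\beta,f)\big)=\dimp\big(E(\beta,f)\big)=1-\beta p$ for every $\beta\in[0,1/p]$.
\end{theorem}

On the other hand, complex values cannot be avoided in Theorem \ref{thm:main}. Let $\alpha_0=0.3084\ldots$ be the Littlewood--Salem--Izumi constant, that is, the unique root in $(0,1)$ of $\int_0^{3\pi/2}u^{-\alpha}\cos u\,du=0$ (see \cite[Chapter V, \S2]{Zyg}).

\begin{theorem}\label{thm:obstruction}\
\begin{itemize}
\item[(i)] For every $s>0$, there is a compact set $K\subset\TT$ with $\dboxsup(K)\le s$ such that no real-valued $f\in L^1(\TT)$ satisfies $\binf_f=\bsup_f>0$ everywhere on $K$.
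\item[(ii)] There is a compact set $K\subset\TT$ with $\dboxsup(K)=0$ such that no real-valued $f\in L^1(\TT)$ satisfies $\binf_f>1-\alpha_0$ everywhere on $K$.
\end{itemize}
\end{theorem}

Taking $h=\beta\mathbf 1_K$, we see that the real-valued version of Theorem \ref{thm:main} (ii) is false for every $p\ge1$. That of Theorem \ref{thm:main} (i) is false at least for $p<1/(1-\alpha_0)=1.446\ldots$

\medskip

Section \ref{sec:modulus} contains the proof of Theorem \ref{thm:modulus}. We apply it in Section \ref{sec:index} to get Theorem \ref{thm:main} and Corollary \ref{cor:sets}. Section \ref{sec:real}, on real-valued functions, is independent of these two sections.

\medskip

Let us fix some notation. We write $a\ll b$ or $a=O(b)$ if $|a|\le Cb$, and $a\asymp b$ if $a\ll b\ll a$. Polynomials are trigonometric polynomials, and $D_n(x)=\sin((2n+1)\pi x)/\sin(\pi x)$ is the Dirichlet kernel. For dimensions we refer to \cite{Fal}. Recall that a set of packing dimension less than $s$ can be covered by countably many compact sets of upper box dimension less than $s$.

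\section{Partial sums with prescribed modulus}\label{sec:modulus}

As in \cite{BH3}, we act alternately on the real and imaginary parts of $f$. The new point is that no set is given in advance. We perturb one part so that it is small only on very short intervals, and then we increase the other part on these intervals. A similar division of roles is used by Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST} to construct flat Littlewood polynomials. Here the procedure has to be iterated, and every intermediate partial sum must be controlled. In this section, implied constants are absolute unless otherwise stated.

\subsection{Weights}
Let $N\ge2$. An \emph{$N$-weight} is a function $w=\kappa_n*g$, where $2\le n\le N$ and $g\in L^1(\TT)$ is nonnegative and nonzero.

\begin{lemma}\label{lem:weights}
Let $w$ be an $N$-weight and let $M\ge N$.
\begin{itemize}
\item[(i)] $w(y)\le(1+N\|x-y\|)\,w(x)$ for all $x,y\in\TT$.
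\item[(ii)] $\kappa_M*w\ll(\log M)\,w$.
\item[(iii)] If $P$ is a polynomial of degree at most $M$ and $|P|\le w$, then $P'\ll M(\log M)\,w$ and $S_nP\ll(\log M)\,w$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $1/\kappa_n=\max(1/n,\|\cdot\|)$ is $1$-Lipschitz and at least $1/N$, which gives (i). Next, $\|\kappa_n\|_1\le\|\kappa_M\|_1\ll\log M$. Thus $\kappa_M*\kappa_n\ll n\log M$. Since one of $\|y\|$ and $\|x-y\|$ is at least $\|x\|/2$, we also have $\kappa_M*\kappa_n(x)\ll(\log M)/\|x\|$. Hence $\kappa_M*\kappa_n\ll(\log M)\kappa_n$, and (ii) follows. Finally, $|D_n|\le3\kappa_M$ for $n\le M$, and $D_M'\ll M\kappa_M$ by Abel summation. So (iii) follows from (ii).
\end{proof}

\subsection{The inductive step}
In the next lemma, one polynomial loses a fixed power of $L$, while the other one may gain an arbitrary power of $L$.

\begin{lemma}\label{lem:step}
Let $r\ge1$ be an integer. There exists $L_0(r)$ with the following property. Let $N\ge2$ and $L\ge\max\big(L_0(r),(\log N)^3\big)$ be integers, and let $u,v,v^*$ be $N$-weights with $v^*\le L^rv$. Let $X,Y$ be real polynomials of degree at most $N$ such that $|X|\le L^{11}u$, $|Y|\le L^{11}v$ and, at each point,
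$$|X|\ge u\quad\text{or}\quad|Y|\ge v.$$
Then there are real polynomials $G,H$, with spectra in $\{N<|\xi|\le L^{25}N\}$, such that:
\begin{itemize}
\item[(i)] for all $n$, $|S_nG|\le u/2$ and $|S_nH|\le C_0v^*$, where $C_0\ge1$ is absolute;
\item[(ii)] for all $n$ and at each point, $|X+S_nG|\ge L^{-10}u$ or $|Y+S_nH|\ge v/2$;
\item[(iii)] at each point, $|X+G|\ge L^{-10}u$ or $|Y+H|\ge v^*$.
\end{itemize}
\end{lemma}

\begin{proof}
We assume throughout that $L$ is large, and in particular that $L\ge8^r$. Set $m=L^{22}N$. By Lemma \ref{lem:weights} (i), an $N$-weight varies by a factor $1+O(L^{-22})$ over a distance $1/m$. Note also that $\log M\ll L^{1/3}$ for $N\le M\le L^{25}N$.

\smallskip
\noindent\emph{Step 1: the polynomial $G$.} Let $U$ be the convolution of $u$ with the Fej\'er kernel $\sin^2(N\pi x)/(N\sin^2\pi x)$. This kernel is at most $\kappa_N$, and it is $\gg N$ when $\|x\|\le1/(2N)$. Hence Lemma \ref{lem:weights} gives
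$$u\ll U\ll L^{1/3}u,\qquad U'\ll NL^{2/3}u.$$
We set
$$G(x)=L^{-1}U(x)\cos(2\pi mx).$$
Its spectrum lies in $\{m-N\le|\xi|\le m+N\}$. By Lemma \ref{lem:weights} (iii), $S_nG\ll L^{-1/3}u$, so that $|S_nG|\le u/2$ for all $n$. Define
$$\Omega=\big\{x\in\TT;\ |X(x)+G(x)|<L^{-10}u(x)\big\}.$$
On $\Omega$ we have $|X|<u$, hence $|Y|\ge v$. By Lemma \ref{lem:weights} (iii), if $\|x-z\|\le1/m$, then
\begin{equation}\label{eq:slow}
X(x)-X(z)\ll L^{-10}u(z),\qquad Y(x)-Y(z)\ll L^{-10}v(z).
\end{equation}
In particular, $Y$ has the same sign at any two points of $\Omega$ whose distance is at most $1/m$.

Let $\mathcal I$ be the family of those intervals $\big[\frac l{2m},\frac{l+1}{2m}\big]$, $0\le l<2m$, which meet $\Omega$. For $I\in\mathcal I$, choose $z_I\in I\cap\Omega$ and let $\sigma_I$ be the sign of $Y(z_I)$. If $x\in I\cap\Omega$, then \eqref{eq:slow} and the definition of $\Omega$ give $G(x)-G(z_I)\ll L^{-10}u(z_I)$. Since $U(x)-U(z_I)\ll L^{-21}u(z_I)$ and $U\gg u$, we get
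$$\cos(2\pi mx)-\cos(2\pi mz_I)\ll L^{-9}.$$
Now $|\cos s-\cos t|\gg(s-t)^2$ on each interval where the cosine is monotone. Therefore
\begin{equation}\label{eq:close}
\|x-z_I\|\ll L^{-9/2}/m\qquad\text{for all }x\in I\cap\Omega.
\end{equation}

\smallskip
\noindent\emph{Step 2: the blocks of $H$.} Put $T_j=8^jL^2m$, so that $T_0>m+N$ and $T_r\le L^{25}N$. For $1\le j\le r$, define
$$\psi_j(x)=\frac1{T_j-T_{j-1}}\sum_{T_{j-1}<\xi\le T_j}\cos(2\pi\xi x),\qquad h_j(x)=\sum_{I\in\mathcal I}\sigma_Iv^*(z_I)\psi_j(x-z_I).$$
For all $n$ and $y$, we have
\begin{equation}\label{eq:psi}
|S_n\psi_j(y)|\le\min\Big(1,\frac1{T_j\|y\|}\Big),\qquad|(S_n\psi_j)'(y)|\le2\pi T_j,
\end{equation}
\begin{equation}\label{eq:pair}
S_n\psi_j(0)+S_n\psi_j(y)\ge0,\qquad\psi_j(0)+\psi_j(y)\ge\tfrac14.
\end{equation}
Only the last inequality requires a comment. The kernel $D_n$ can be negative only if $\|y\|>1/(2n+1)$, so that $-(2n+1)/2\le D_n\le2n+1$. With $T=T_{j-1}$, this gives $\psi_j=(D_{8T}-D_T)/(14T)\ge-(20T+3)/(28T)\ge-3/4$.

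Let $x\in\TT$. If $\|x-z_J\|\ge1/(8m)$, then $v^*(z_J)/\|x-z_J\|\ll\kappa_m(x-y)v^*(y)$ for all $y\in J$. We integrate over $J$, sum, and use \eqref{eq:psi} and Lemma \ref{lem:weights} (ii):
\begin{equation}\label{eq:far}
\sum_{J;\ \|x-z_J\|\ge1/(8m)}v^*(z_J)\,|S_n\psi_j(x-z_J)|\ll\frac m{T_j}(\kappa_m*v^*)(x)\ll L^{-3/2}v^*(x).
\end{equation}
There are only $O(1)$ other intervals $J$. Hence $S_nh_j\ll v^*$ everywhere.

Suppose now that $x\in I\cap\Omega$. At most one $J\ne I$ satisfies $\|z_J-z_I\|<1/(4m)$. Indeed, such a $J$ is adjacent to $I$, and the two intervals adjacent to $I$ are at distance $1/(2m)$ from each other. If $J$ exists, then $\sigma_J=\sigma_I$. By \eqref{eq:close}, all the remaining intervals are accounted for in \eqref{eq:far}. In the terms indexed by $I$ and $J$, we replace $v^*(z_I)$ and $v^*(z_J)$ by $v^*(x)$, and we replace $x$ by $z_I$ in the argument of $S_n\psi_j$. By \eqref{eq:close} and \eqref{eq:psi}, the error is $O(8^rL^{-5/2}v^*(x))$. Thus
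$$\sigma_IS_nh_j(x)=v^*(x)\Big(S_n\psi_j(0)+S_n\psi_j(z_I-z_J)+O(L^{-3/2})\Big),$$
where the second term is absent if $J$ does not exist. In both cases, \eqref{eq:pair} yields
\begin{equation}\label{eq:sign}
\sigma_IS_nh_j(x)\ge-CL^{-3/2}v^*(x)\ \text{ for all }n,\qquad\sigma_Ih_j(x)\ge\tfrac15v^*(x),
\end{equation}
with an absolute constant $C$.

\smallskip
\noindent\emph{Step 3: conclusion.} We set
$$H=5\sum_{j=1}^rL^{j-r}h_j.$$
Then (i) holds. If $n\le T_0$, then $S_nH=0$, and (ii) follows from the hypothesis because $|S_nG|\le u/2$. If $n>T_0$, then $S_nG=G$, so that (ii) and (iii) need only be checked on $\Omega$. Let $x\in I\cap\Omega$ and $T_{j-1}<n\le T_j$. By \eqref{eq:sign},
$$\sigma_I\big(Y(x)+S_nH(x)\big)\ge v(x)+\sum_{1\le i<j}L^{i-r}v^*(x)-5CL^{j-r-3/2}v^*(x).$$
If $j\ge2$, the negative term is absorbed by the term $i=j-1$. If $j=1$, its size is at most $5CL^{-1/2}v(x)\le v(x)/2$, since $v^*\le L^rv$. Finally, for $n\ge T_r$ we have $S_nH=H$, and \eqref{eq:sign} gives $\sigma_I(Y(x)+H(x))\ge v(x)+v^*(x)$. This proves (ii) and (iii).
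\end{proof}

\subsection{Proof of Theorem \ref{thm:modulus}}
Let $w_n=\kappa_n*g_n$. Then $w_2$ is a positive constant and
\begin{equation}\label{eq:growth}
w_n\le w_{n'}\le(n'/n)^{A+1}w_n\qquad(n\le n').
\end{equation}
Set $r=50A+60$ and $L_k=k^4$. Given $k_0\ge2$, define
$$N_{k_0-1}=N_{k_0}=N_{k_0+1}=2,\qquad N_{k+2}=L_k^{25}N_{k+1}\quad(k\ge k_0).$$
Then $\log N_{k+1}\le1+100k\log k$. We may therefore fix $k_0$, depending only on $A$, so that $L_k\ge\max\big(L_0(r),(\log N_{k+1})^3\big)$ for $k\ge k_0$ and $\sum_{k\ge k_0}C_0/L_k\le1/2$. Put
$$W_k=w_{N_k},\qquad u_k=\frac{W_k}{L_k},\qquad v_k=\frac{W_{k-1}}{L_{k-1}^{11}},\qquad s_k=\frac12+\sum_{k_0\le j<k}\frac{C_0}{L_j}\le1.$$
We construct, for $k\ge k_0$, real polynomials $X_k,Y_k$ of degree at most $N_{k+1}$ such that $|X_k|\le s_kW_k$, $|Y_k|\le s_kW_{k-1}$ and, at each point,
$$|X_k|\ge u_k\quad\text{or}\quad|Y_k|\ge v_k.$$
We start from $X_{k_0}=w_2/2$ and $Y_{k_0}=0$. Given $X_k$ and $Y_k$, we apply Lemma \ref{lem:step} with $N=N_{k+1}$, $L=L_k$, $u=u_k$, $v=v_k$ and $v^*=u_{k+1}$. This is legitimate because, by \eqref{eq:growth},
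$$u_{k+1}/v_k\le L_k^{10}(N_{k+1}/N_{k-1})^{A+1}\le L_k^r.$$
We get polynomials $G_k,H_k$ and we exchange the roles:
$$X_{k+1}=Y_k+H_k,\qquad Y_{k+1}=X_k+G_k.$$
The required upper bounds follow from part (i) of the lemma. The alternative follows from part (iii), since $L_k^{-10}u_k=v_{k+1}$.

Let $F_k=X_k+iY_k$ if $k-k_0$ is even, and $F_k=Y_k+iX_k$ otherwise. Then $F_{k+1}-F_k$ is $G_k+iH_k$ or $H_k+iG_k$. Its spectrum lies in $\{N_{k+1}<|\xi|\le N_{k+2}\}$, and
$$\|F_{k+1}-F_k\|_p\ll\frac{\|W_{k+1}\|_p}{L_k}\ll\frac{\log k}{k^3}\,\sup_n\|g_n\|_p.$$
Hence $(F_k)$ converges to some $f$ in $L^p(\TT)$.

Let $N_{k+1}\le n\le N_{k+2}$. The real and imaginary parts of $S_nf$ are, in some order, $X_k+S_nG_k$ and $Y_k+S_nH_k$. By parts (i) and (ii) of Lemma \ref{lem:step},
$$\tfrac12L_k^{-11}W_{k-1}\le|S_nf|\ll W_{k+1}\le w_n.$$
To conclude, observe that $w_n\le L_k^{75(A+1)}W_{k-1}$ by \eqref{eq:growth}, and that $L_k=k^4$ with $k\le k_0+\log_2n$. \qed

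\section{Application to the divergence index}\label{sec:index}

The sufficiency parts of Theorem \ref{thm:main} and Corollary \ref{cor:sets} are all contained in the following statement.

\begin{proposition}\label{prop:index}
Let $h:\TT\to[0,1/p]$ satisfy \eqref{eq:dim} and let $h^*\ge h$ be a real function on $\TT$. Assume that $\{h>\beta\}$ and $\{h^*<\beta\}$ are $F_\sigma$ sets for every $\beta$. Then there exists $f\in L^p(\TT)$ such that $\binf_f=h$ and $\bsup_f\le h^*$ everywhere.
\end{proposition}

We first represent $h$ by compact sets which are nested or disjoint.

\begin{lemma}\label{lem:nested}
There is a sequence (possibly finite or empty) of nonempty compact sets $K_i$ and of numbers $\beta_i\in(0,1/p)$ such that:
\begin{itemize}
\item[(i)] $\dboxsup(K_i)<1-\beta_ip$, and $h>\beta_i$ on $K_i$;
\item[(ii)] $h(x)=\sup\big(\{0\}\cup\{\beta_i;\ x\in K_i\}\big)$ for all $x\in\TT$;
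\item[(iii)] if $j<i$, then $K_i\subset K_j$ or $K_i\cap K_j=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<\beta<\beta'<1/p$ be rational numbers. The set $\{h>\beta'\}$ is an $F_\sigma$ set of packing dimension less than $1-\beta p$. It is therefore a countable union of compact sets of upper box dimension less than $1-\beta p$. We attach the exponent $\beta$ to these sets and let $\beta,\beta'$ vary. This gives a sequence $(C_l,\gamma_l)$ satisfying (i) and (ii).

The compact set $C_1\cup\dots\cup C_l$ has empty interior, so it is totally disconnected. In such a compact set, every relatively open subset is a countable disjoint union of compact sets. We may thus define by induction a countable partition $\mathcal P_l$ of $C_1\cup\dots\cup C_l$ into compact sets. To get $\mathcal P_l$, replace each $P\in\mathcal P_{l-1}$ by $P\cap C_l$ and by compact pieces of $P\setminus C_l$, then add compact pieces of $C_l\setminus(C_1\cup\dots\cup C_{l-1})$.

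Call \emph{blocks of level $l$} the nonempty elements of $\mathcal P_l$ contained in $C_l$, and give them the exponent $\gamma_l$. The family of all blocks still satisfies (i) and (ii). Blocks of the same level are disjoint. If two blocks of different levels meet, the one of lower level contains the other, and we call it an ancestor of the other. Each block has finitely many ancestors, so we can enumerate the blocks in such a way that each one comes after its ancestors. Then (iii) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:index}]
Let $(Z_j)$ be a sequence of nonempty closed sets such that each set $\{h^*<\gamma\}$, $\gamma$ rational, is the union of some of the $Z_j$. Choose $\delta_i\in(0,1/2)$ smaller than all the nonzero numbers among $\dist(K_i,K_j)$ and $\dist(K_i,Z_j)$, $j\le i$. Then choose an increasing sequence of integers $t_i\ge\delta_i^{-i}$.

By Lemma \ref{lem:nested} (i), the $\rho$-neighbourhood of $K_i$ has measure $O(\rho^{\beta_ip+\veps})$ for some $\veps>0$. Hence $m_i=\|\dist(\cdot,K_i)^{-\beta_i}\|_p$ is finite, and clearly $m_i\ge1$. We define
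$$c_i=\frac{2^{-i}}{t_im_i},\qquad\varphi_{i,n}(x)=\min\Big(n,\frac1{\dist(x,K_i)}\Big)^{\beta_i},\qquad g_n=1+\sum_ic_i\varphi_{i,n}.$$
The sequence $(g_n)$ satisfies the assumptions of Theorem \ref{thm:modulus} with $A=1$. Let $f$ be the function given by that theorem. Then $\binf_f(x)$ and $\bsup_f(x)$ are the lower and upper limits of $\log w_n(x)/\log n$, where
$$w_n=\|\kappa_n\|_1+\sum_ic_iw_{i,n},\qquad w_{i,n}=\kappa_n*\varphi_{i,n}.$$
We have, with absolute constants,
\begin{equation}\label{eq:block1}
w_{i,n}\ll n^{\beta_i}\log n\ \text{ on }\TT,\qquad w_{i,n}\ge n^{\beta_i}\ \text{ on }K_i,
\end{equation}
\begin{equation}\label{eq:block2}
c_iw_{i,n}(x)\ll\frac{2^{-i}\log n}{t_i\dist(x,K_i)}\qquad\text{if }x\notin K_i.
\end{equation}
The estimates \eqref{eq:block1} are immediate. For \eqref{eq:block2}, let $d=\dist(x,K_i)$. If $\|x-y\|\le d/2$, then $\varphi_{i,n}(y)\le2/d$. Otherwise $\kappa_n(x-y)\le2/d$, and we use $\|\varphi_{i,n}\|_1\le m_i$.

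Fix $x\in\TT$. By \eqref{eq:block1} and Lemma \ref{lem:nested} (ii), $\binf_f(x)\ge h(x)$. Let us prove the reverse inequality. Let $J=\{i;\ x\notin K_i\}$. The indices $i\notin J$ contribute $O(n^{h(x)}\log n)$ to $w_n(x)$. It therefore suffices to show that
$$R_n:=\sum_{i\in J}c_iw_{i,n}(x)\le n^{o(1)}$$
along some subsequence. Say that $i\in J$ is \emph{primitive} if $K_i$ is disjoint from all the $K_j$ with $j\in J$ and $j<i$. There are two cases.

Suppose first that $\dist(x,K_i)\le\delta_i/2$ for infinitely many primitive $i$. Take such an $i$ and let $n=t_i$. If $j\in J$ and $j<i$, then $\dist(x,K_j)\ge\delta_i/2\ge n^{-1/i}/2$, and we apply \eqref{eq:block2}. If $j\ge i$, then $t_j\ge n$, and \eqref{eq:block1} gives $c_jw_{j,n}(x)\ll2^{-j}\log n$. Hence $R_n\ll n^{1/i}\log n$, as required.

In the opposite case, there is $\eta>0$ such that $\dist(x,K_i)\ge\eta/t_i$ for every primitive $i$. By Lemma \ref{lem:nested} (iii), each $K_i$ with $i\in J$ is contained in some $K_{i'}$ with $i'\le i$ primitive. So the same inequality holds for every $i\in J$, and \eqref{eq:block2} gives $R_n\ll\eta^{-1}\log n$ for all $n$.

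It remains to bound $\bsup_f(x)$. Let $\gamma>h^*(x)$ be rational, and choose $j$ with $x\in Z_j\subset\{h^*<\gamma\}$. If $\beta_i\ge\gamma$, then $h^*>\gamma$ on $K_i$, so that $K_i\cap Z_j=\emptyset$. Thus $x\notin K_i$, and $\dist(x,K_i)\ge\delta_i\ge1/t_i$ as soon as $i\ge j$. By \eqref{eq:block2}, these indices contribute $O(\log n)$ to $w_n(x)$, with a constant depending on $x$ and $\gamma$. By \eqref{eq:block1}, the others contribute $O(n^\gamma\log n)$. Hence $\bsup_f(x)\le\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both parts, \eqref{eq:dim} is necessary by Theorem B (i). The set $\{\binf_f>\beta\}$ is the union of the closed sets $\bigcap_{n\ge N}\{|S_nf|\ge n^\gamma\}$ over $N\ge1$ and rational $\gamma>\beta$, so it is an $F_\sigma$ set. In (ii), $h$ is the pointwise limit of the continuous functions $\log^+|S_nf|/\log n$, so it is of the first Baire class.

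Conversely, we get (i) from Proposition \ref{prop:index} with $h^*=1/p$. If $h$ is of the first Baire class, then all the sets $\{h>\beta\}$ and $\{h<\beta\}$ are $F_\sigma$ sets, and we get (ii) by taking $h^*=h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem B (i). Assume (i) and let $(\beta_l)$ be a positive sequence increasing strictly to $\beta$. For each $l$, the set $E$ is contained in an $F_\sigma$ set $F_l$ with $\dimp(F_l)\le1-\beta_lp$. Let $h=\sup_l\beta_l\mathbf 1_{F_l}$. For $t\ge0$, the set $\{h>t\}$ is the union of the $F_l$ with $\beta_l>t$. Hence Proposition \ref{prop:index} applies to $h$ and to the constant function $h^*=\beta$. Since $h=\beta$ on $E$, we get (iii).
\end{proof}

\section{Real-valued functions}\label{sec:real}

\subsection{A nonnegative multifractal function}
We shall use the classical estimate
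$$\int_0^tD_n(y)\,dy\asymp\min(nt,1)\qquad(0\le t\le1/2,\ n\ge2).$$
It holds because the successive arches of $D_n$ on $[0,1/2]$ have alternating signs and decreasing areas, while the area of the first arch, and its excess over that of the second, are both $\asymp1$. Consequently, for any interval $I$ with $|I|\le1/2$,
\begin{equation}\label{eq:indicator}
S_n\mathbf 1_I(x)\asymp|I|\min(n,1/|I|)\qquad\text{for all }x\in I.
\end{equation}
The idea is to superpose indicator functions of nested intervals, in such a way that each positive contribution \eqref{eq:indicator} dominates the oscillations created by the later generations.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $\ell_k=2^{-(k+1)^2}$. We define closed intervals $I$ of generation $k$ and length $\ell_k$, each carrying a label $s(I)\in[0,1]$ and a weight $\nu(I)$. Generation $0$ consists of $[0,1/2]$, with label $0$ and weight $1$.

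Let $I$ be of generation $k$ and let $q=\lfloor4^{ks(I)}\rfloor$. Divide $I$ into $2q$ equal parts, whose length is at least $4\ell_{k+1}$, and put an interval of length $\ell_{k+1}$ in the middle of each part. These are the children of $I$. Half of them receive the label $s(I)$ and the others the label $s(I)+2^{-(k+1)}$. All have weight $\nu(I)/(2q)$. Two children which are $j$ places apart are at distance at least $j\ell_k/(4q)$.

Let $\eta\in(0,1/2)$ be a small constant. For $I$ of generation $k$, set
$$a(I)=\frac{\eta^k}{k!}\Big(\frac{\nu(I)}{\ell_k}\Big)^{1/p},\qquad m(I)=a(I)\ell_k,$$
and define
$$f=\sum_Ia(I)\mathbf 1_I.$$
The sum over generation $k$ has $L^p$-norm $\eta^k/k!$, so $f$ is a nonnegative element of $L^p(\TT)$. Moreover,
\begin{equation}\label{eq:mass}
\sum_{J\text{ child of }I}m(J)=\frac\eta{k+1}\Big(\frac{2q\ell_{k+1}}{\ell_k}\Big)^{1-1/p}m(I)\le\frac\eta{k+1}\,m(I).
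\end{equation}
For a child $J$ of $I$, let $f_J$ be the part of $f$ which comes from $J$ and all its descendants. It is supported in $J$, and \eqref{eq:mass} gives
$$\int f_J\le2m(J)\le\frac{\eta\,m(I)}{(k+1)q}.$$

Let $x\in\bigcap_kI_k$, where $I_k$ is of generation $k$. We write $f=\sum_{k\ge0}\big(a(I_k)\mathbf 1_{I_k}+r_k\big)$, where $r_k$ is the sum of the $f_J$ over the children $J\ne I_{k+1}$ of $I_k$. Let $q\le4^k$ be the integer attached to $I_k$. Since $|D_n|\le3\kappa_n$,
$$S_nr_k(x)\ll\frac{\eta\,m(I_k)}{(k+1)q}\sum_{j=1}^{2q}\min\Big(n,\frac{q}{j\ell_k}\Big)\ll\eta\,m(I_k)\min(n,1/\ell_k),$$
with absolute constants. We compare this with \eqref{eq:indicator} and fix $\eta$ small enough. We obtain
$$S_nf(x)\asymp\sum_{k\ge0}m(I_k)\min(n,1/\ell_k).$$
Using \eqref{eq:mass} again, we deduce that
\begin{equation}\label{eq:twosided}
a(I_k)\ll S_nf(x)\ll\sum_{j\le k+1}a(I_j)\qquad\text{if }1/\ell_k\le n<1/\ell_{k+1}.
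\end{equation}

Now let $s\in[0,1]$. Fix a binary expansion $s=\sum_{j\ge1}\veps_j2^{-j}$, with partial sums $s_k$. Let $K_s$ be the set of points $x$ as above such that $s(I_k)=s_k$ for all $k$. This is a homogeneous Cantor set (possibly finite), in which each interval of generation $k$ has $q_k=\lfloor4^{ks_k}\rfloor$ children. We have
$$\log_2(q_0\cdots q_{k-1})=sk^2+O(k).$$
For $x\in K_s$, the weight $\nu(I_k)$ equals $2^{-k}/(q_0\cdots q_{k-1})$. Hence $\log_2a(I_k)=\frac{1-s}pk^2+O(k\log k)$, and \eqref{eq:twosided} shows that
$$K_s\subset E\Big(\frac{1-s}p,f\Big).$$
An interval of length $\rho\in[\ell_{k+1},\ell_k)$ meets at most two intervals of generation $k$. Its mass for the uniform measure on $K_s$ is thus at most $2/(q_0\cdots q_{k-1})=\rho^{s+o(1)}$. By the mass distribution principle, $\dimh(K_s)\ge s$. So $\dimh\big(E(\beta,f)\big)\ge1-\beta p$ for all $\beta\in[0,1/p]$, and Theorem B (i) completes the proof.
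\end{proof}

\subsection{Two obstructions}
Both sets of Theorem \ref{thm:obstruction} will have the form
$$K=\Big\{\sum_iy_i;\ y_i\in\Gamma_i\Big\},$$
where the $\Gamma_i$ are compact sets containing $0$ whose diameters are summable. Such a set $K$ is compact, and the finite sums are dense in it. By Baire's theorem, it has the following property.
\begin{description}
\item[(P)] If countably many closed sets cover $K$, then there is a point $x_0$ such that one of these sets contains $x_0+\Gamma_i$ for all large $i$.
\end{description}
We shall also use that, if $f$ is real and $|S_nf(x)|\to+\infty$, then $S_nf(x)$ has eventually a constant sign. Indeed, $S_nf(x)-S_{n-1}f(x)$ is bounded.

\begin{proof}[Proof of Theorem \ref{thm:obstruction} (i)]
Fix an integer $a\ge1$ with $2/(a+2)\le s$. For $i\ge2$, let
$$R_i=2^{i!},\qquad\Gamma_i=\big\{jR_i^{-a-2};\ 0\le j\le R_i^2\big\}.$$
Let $R_{i+1}^{-a}\le\rho<R_i^{-a}$. The sums $\sum_{j<i}y_j$ take $R_i^{o(1)}$ values, and $\sum_{j>i}y_j\le2\rho$. The set $\Gamma_i$ is covered by $O\big(\min(R_i^2,R_i^{-a}/\rho)\big)=O(\rho^{-2/(a+2)})$ intervals of length $\rho$. Hence $\dboxsup(K)\le s$.

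Suppose that $f$ is real and that $\binf_f=\bsup_f>0$ on $K$. Fix $\theta>1$ with $\theta(a+1)<a+2$. The closed sets
$$\big\{x;\ n^\gamma\le\sigma S_nf(x)\le n^{\theta\gamma}\text{ for all }n\ge N\big\},$$
where $\sigma=\pm1$, $N\ge1$ and $\gamma>0$ is rational, cover $K$. By {\bf(P)}, one of them contains $x_0+\Gamma_i$ for all large $i$, and we may assume that $\sigma=1$.

Let $R=R_i$, $t=R^{a+1}$ and $M=R^{a+2}$. Let $\phi\ge0$ be a smooth function on $\RR$, supported in $[0,1]$, with integral $1$. Consider the positive functional
$$\Lambda(P)=R^{-2}\sum_{j\in\ZZ}\phi(j/R^2)\,P(x_0+j/M).$$
It involves only points of $x_0+\Gamma_i$, and $\Lambda(1)\to1$ as $i\to+\infty$. By Poisson's formula,
$$\big|\Lambda(e^{2\pi ik\,\cdot})\big|\le\sum_{l\in\ZZ}\big|\widehat\phi\big(R^2(l-k/M)\big)\big|.$$
If $t<|k|\le M/2$, then $R^2|k|/M\ge R$, and the rapid decay of $\widehat\phi$ shows that this sum is $O(M^{-2})$. Therefore $\Lambda(S_{M/2}f)=\Lambda(S_tf)+o(1)$. It follows that $(M/2)^\gamma\le t^{\theta\gamma}+o(1)$, which contradicts the choice of $\theta$.
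\end{proof}

For the second obstruction, we need to know that nonnegative partial sums cannot grow too fast. The constant $\alpha_0$ is the threshold for the partial sums of $\sum k^{-\alpha}\cos(kx)$ to be uniformly bounded below \cite{Zyg}, and the coefficients of general series with nonnegative partial sums were studied by Belov \cite{Bel1,Bel2}. The next lemma belongs to this circle of ideas. We give a proof because positivity is assumed at only two points for each $n$.

\begin{lemma}\label{lem:lsi}
Let $(c_k)_{k\ge0}$ be a bounded real sequence and let $(a_n)$ satisfy $na_n\to3/4$. Assume that
$$s_n=\sum_{k=0}^nc_k\qquad\text{and}\qquad t_n=\sum_{k=0}^nc_k\cos(2\pi ka_n)$$
are nonnegative for all large $n$. Then $\sum_ns_nn^{-\gamma-1}<+\infty$ for every $\gamma\in(1-\alpha_0,1]$.
\end{lemma}

\begin{proof}
Let $\omega=3\pi/2$. By Abel summation,
$$t_n=\veps_ns_n+\frac1n\sum_{k=0}^{n-1}s_k\big(\omega\sin(\omega k/n)+\veps_{n,k}\big),$$
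where $\veps_n$ and $\max_k|\veps_{n,k}|$ tend to $0$. For $R\ge1$, set $\rho(y)=y^{-\gamma-1}\min\big(1,(R/y)^2\big)$. Since $s_n=O(n)$, absolute convergence allows us to write
$$\sum_{n\ge1}\rho(n)t_n=\sum_{k\ge0}b_ks_k,$$
where, for $k\ge1$,
$$b_k=\veps_k\rho(k)+\sum_{n>k}\frac{\rho(n)}n\big(\omega\sin(\omega k/n)+\veps_{n,k}\big).$$
All the $b_k$, including $b_0$, are bounded uniformly in $R$. We have $\rho(y)\le\rho(k)(k/y)^{\gamma+1}$ for $y\ge k$, and $|\rho'(y)|\le4\rho(y)/y$. We may thus replace the sum by an integral, and the change of variable $u=k/y$ gives
$$b_k=k^{-\gamma-1}\int_0^1\omega\sin(\omega u)\,u^\gamma\chi(u)\,du+o(\rho(k)),\qquad\chi(u)=\min\big(1,(Ru/k)^2\big),$$
as $k\to+\infty$, uniformly in $R$. The function $\chi$ is nondecreasing, while $\sin(\omega u)$ is positive on $(0,2/3)$ and negative on $(2/3,1]$. So the last integral is at most $\chi(2/3)\mu$, where
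$$\mu=\int_0^1\omega\sin(\omega u)\,u^\gamma\,du=\gamma\int_0^1u^{\gamma-1}\cos(\omega u)\,du.$$
This number is negative for $\gamma=1$, hence for all $\gamma\in(1-\alpha_0,1]$ by the definition of $\alpha_0$. Moreover, $\chi(2/3)\ge\frac49\chi(1)$ and $k^{-\gamma-1}\chi(1)=\rho(k)$.

Consequently there is $k_1$, independent of $R$, such that $s_k\ge0$, $t_k\ge0$ and $b_k\le-|\mu|\rho(k)/3$ for $k\ge k_1$. It follows that $\sum_{k\ge k_1}s_k\rho(k)$ is bounded independently of $R$. We conclude by letting $R\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction} (ii)]
For $i\ge1$, let
$$\Gamma_i=\{0\}\cup\big\{\pm e^{-\sqrt j};\ j\ge4^i\big\}\subset\big[-e^{-2^i},e^{-2^i}\big].$$
Let $\rho=e^{-t}$ with $t\ge2$. Each $\Gamma_i$ lies within distance $\rho$ of a set of at most $2t^2+1$ points, and the terms with $i>\log_2t$ contribute at most $2\rho$ to $\sum y_i$. Thus $K$ is covered by $(2t^2+1)^{\log_2t}=\rho^{-o(1)}$ intervals of radius $(2+\log_2t)\rho$. Hence $\dboxsup(K)=0$.

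Suppose that $f$ is real and that $\binf_f>1-\alpha_0$ on $K$. By {\bf(P)}, after replacing $f$ by $-f$ if necessary, there are $x_0\in K$, $i$ and $N$ such that $S_nf\ge0$ on $x_0+\Gamma_i$ for all $n\ge N$. The ratio of two consecutive numbers $e^{-\sqrt j}$ tends to $1$, so we can choose $a_n\in\Gamma_i$ with $na_n\to3/4$. Let $c_0=\widehat f(0)$ and $c_k=2\,\Re e\big(\widehat f(k)e^{2\pi ikx_0}\big)$ for $k\ge1$. With the notation of Lemma \ref{lem:lsi},
$$s_n=S_nf(x_0),\qquad t_n=\tfrac12\big(S_nf(x_0+a_n)+S_nf(x_0-a_n)\big),$$
and both are nonnegative for $n\ge N$. If $1-\alpha_0<\gamma<\binf_f(x_0)$, then $s_n\ge n^\gamma$ for large $n$. This contradicts the lemma.
\end{proof}

\subsection{An open question}
For real-valued functions, Theorem \ref{thm:obstruction} rules out the implication (i)$\Rightarrow$(iii) of Corollary \ref{cor:sets} whenever $0<\beta<1/p$, and the implication (i)$\Rightarrow$(ii) whenever $\beta>1-\alpha_0$. We have not been able to decide the latter implication for smaller values of $\beta$.

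\begin{question}
Let $p$ be large and $\beta\in(0,1/p]$. If $\dimp(E)\le1-\beta p$, is there always a real-valued $f\in L^p(\TT)$ with $\binf_f\ge\beta$ on $E$?
\end{question}

\end{document}
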